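# Logarithmic exploration in Gaussian process bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the regret of the GP-UCB algorithm with a Matérn kernel of smoothness $\nu$ in dimension $d$. It has been an open question whether this algorithm can attain the minimax rate $T^{(\nu+d)/(2\nu+d)}$. For the periodic Matérn kernel we show that it does, up to logarithmic factors, if $\nu\le 2$ and $d$ is arbitrary, or if $d=1$ and $\nu$ is arbitrary. The posterior update and the acquisition rule are the usual ones, and the exploration parameter is logarithmic. The result holds over Hölder balls, which contain the balls of the reproducing kernel Hilbert space (RKHS), and it applies to the cube after a fixed change of variables. The main tool is a confidence band, valid for all $\nu$, $d$ and all adaptive designs, in which the information gain is replaced by a data-driven local quantity.

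## 1. Introduction

Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$ be the torus with Euclidean distance $|x-y|$, and let $f$ be an unknown continuous function on it. In round $t=1,2,\dots$, a learner chooses a point $X_t$ and observes $Y_t=f(X_t)+\xi_t$. For some filtration $\{\mathcal F_t\}$, the point $X_t$ is $\mathcal F_{t-1}$-measurable, $\xi_t$ is $\mathcal F_t$-measurable, and
$$
\mathbb E\big(e^{\lambda\xi_t}\mid\mathcal F_{t-1}\big)\le e^{\lambda^2R^2/2},\qquad \lambda\in\mathbb R .
$$
The *gap* and the *regret* are defined as
$$
\Delta(x):=\max f-f(x),\qquad \mathrm{Reg}(T):=\sum_{t=1}^T\Delta(X_t).
$$

We write $U(x,r)$ for the closed ball with center $x$ and radius $r$, and $\|\cdot\|_p$ for the norm of $L_p(\mathbb T^d)$. The letters $C,c$ denote positive constants that depend only on $d$ and on the smoothness $\nu$ of the kernel. Their values may change from line to line.

### 1.1. Upper confidence bounds in reproducing kernel Hilbert spaces

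Fix $\nu>0$, and put $s:=\nu+d/2$ and $\langle m\rangle:=(1+|m|^2)^{1/2}$. The kernel
$$
K(x,y):=\sum_{m\in\mathbb Z^d}\langle m\rangle^{-2s}e^{2\pi i\,m\cdot(x-y)}
$$
is the periodization of a Matérn kernel of smoothness $\nu$. Its RKHS $\mathcal H$ is the Sobolev space with norm $\|g\|_{\mathcal H}=\|D^sg\|_2$, where $D^a$ denotes the Fourier multiplier $\langle m\rangle^a$.

Let $G_t:=(K(X_i,X_j))_{i,j\le t}$ and $k_t(x):=(K(X_i,x))_{i\le t}$. The posterior mean and variance are
$$
\mu_t(x):=k_t(x)^\top(I+G_t)^{-1}(Y_i)_{i\le t},\qquad 
\sigma_t^2(x):=K(x,x)-k_t(x)^\top(I+G_t)^{-1}k_t(x).
$$
Another fixed choice of length scale, amplitude or ridge parameter would change only the constants below. We will work with the inner product
$$
\langle g,u\rangle_t:=\langle g,u\rangle_{\mathcal H}+\sum_{i\le t}g(X_i)u(X_i)
$$
and its norm $\|\cdot\|_t$. In these terms,
$$
\langle\mu_t,u\rangle_t=\sum_{i\le t}Y_iu(X_i)\quad(u\in\mathcal H),\qquad \sigma_t(x)=\sup_{\|g\|_t\le1}|g(x)|. \tag{1}
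$$
In particular, $\sigma_t(x)$ is nonincreasing in $t$. Taking $g\equiv1$ for the lower bound, we get
$$
(1+t)^{-1/2}\le\sigma_t(x)\le C. \tag{2}
$$

The GP-UCB algorithm of Srinivas, Krause, Kakade and Seeger (2010) chooses, with any measurable rule for breaking ties,
$$
X_t\in\operatorname*{arg\,max}_{x}\big[\mu_{t-1}(x)+\beta_t\sigma_{t-1}(x)\big]. \tag{3}
$$
If $f$ is drawn from the Gaussian prior, an exploration parameter $\beta_t$ of order $\sqrt{\log t}$ is enough. For a fixed $f\in\mathcal H$, the standard analysis [Abbasi-Yadkori (2012), Chowdhury and Gopalan (2017)] relies on the band
$$
|\mu_t(x)-f(x)|\le\Big(\|f\|_{\mathcal H}+R\sqrt{\gamma_t+2\log(1/\delta)}\Big)\sigma_t(x),\qquad \gamma_t:=\log\det(I+G_t), \tag{4}
$$
which holds with probability at least $1-\delta$. The *information gain* $\gamma_t$ can be of order $t^{d/(2\nu+d)}$, so this analysis requires a polynomially large $\beta_t$.

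### 1.2. Minimax rates

Scarlett, Bogunovic and Cevher (2017) showed that, under Gaussian noise, every algorithm has worst-case expected regret at least of order
$$
T^{(\nu+d)/(2\nu+d)} \tag{5}
$$
over a ball of the Matérn RKHS on $[0,1]^d$. The hard instances can be taken to be compactly supported bumps [Cai and Scarlett (2021)], so the same bound holds on the torus. Up to logarithms, the rate (5) is attained by algorithms that split the sample, eliminate regions in phases, or fit separate local models. See Valko et al. (2013), Salgia, Vakili and Zhao (2021), Liu, Wang and Singh (2021) and Li and Scarlett (2022).

The known bounds for GP-UCB itself are worse by a power of $T$. The band (4), together with the estimate of $\gamma_T$ by Vakili, Khezeli and Picheny (2021), gives the exponent $(2\nu+3d)/(4\nu+2d)$, which is vacuous for $\nu\le d/2$. Whitehouse, Wu and Ramdas (2023) obtained $(\nu+2d)/(2\nu+2d)$ by letting the ridge parameter grow with $T$. Nearly optimal bounds are known in the absence of noise [Iwazaki (2025)].

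Vakili, Scarlett and Javidi (2021) posed the improvement of (4), and with it the optimality of GP-UCB, as an open problem. Lattimore (2023) showed, in a continuous-time model, that the information gain cannot be removed for general kernels and designs. Xu (2026, Section 6.5) reviews later negative results, including one of Wang and Zhang for Matérn kernels and polynomially large exploration. That review lists as open whether the usual posterior and the rule (3) can attain (5) with polylogarithmic exploration.

We answer this question affirmatively for the kernel $K$ when $\nu\le2$ or $d=1$. The answer is not complete. We do not settle the case in which both $\nu>2$ and $d\ge2$. On a domain with boundary, we need a change of variables before the kernel is applied.

### 1.3. Local choice of complexity parameters

Our approach has a parallel in the work of Koltchinskii and Yuan (2010) on multiple kernel learning. They do not measure a sum of many function spaces by one complexity parameter. Instead, they bound the noise on each component by a combination of an $L_2$ norm and an RKHS norm. The coefficients are read off from a linear majorant of a spectral function of that component's own Gram matrix, and the number of components enters only through its logarithm.

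Here the analogues of the components are small regions of the torus. On each region the noise is bounded in terms of the two norms that make up $\|\cdot\|_t$. The coefficient depends only on the Gram matrix of the design points in that region, and a linear majorant shows that it is logarithmic unless the region has been oversampled. Janz, Burt and González (2020) also used the information gain of small cubes, but they changed the algorithm by fitting an independent process on each cube.

To keep the global posterior, two more steps are needed. First, we show that local bounds on the noise imply a pointwise bound on the posterior mean, provided that $\sigma_t^{1/\nu}$ has a suitable slowly varying majorant. This is a form of the screening effect [Stein (2002), Schäfer, Sullivan and Owhadi (2021)], and it is proved by a cutoff argument of Caccioppoli type. Second, we show that the rule (3) produces such a majorant and never oversamples at its scale. The starting point here is the comparison of gaps with confidence widths used for the zooming algorithm by Kleinberg, Slivkins and Upfal (2008).

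The main results are stated in Section 2. Section 3 contains bounds that hold for every design. The regret inequalities are proved in Section 4, except for an approximation lemma that is proved in Section 5.

## 2. Regret inequalities

### 2.1. Smoothness of the reward

Let $\omega$ be a smooth radial function on $\mathbb R^d$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. Put $\omega_0:=\omega$ and $\omega_j:=\omega(2^{-j}\cdot)-\omega(2^{1-j}\cdot)$ for $j\ge1$. Let $f_j$ be the function with Fourier coefficients $\omega_j(m)\hat f_m$. The Hölder–Zygmund norm is
$$
\|f\|_{\mathcal C^\nu}:=\sup_{j\ge0}2^{j\nu}\|f_j\|_\infty .
$$
For noninteger $\nu$ it is equivalent to the usual Hölder norm [Triebel (1983)]. The Cauchy–Schwarz inequality gives $\|f\|_{\mathcal C^\nu}\le C\|f\|_{\mathcal H}$. Thus, results for $\mathcal C^\nu$ cover the RKHS as well as many functions outside it. If $\|f\|_{\mathcal C^\nu}\le B$, then $\|f\|_\infty\le CB$ and, by Bernstein's inequality,
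$$
\|\partial^\alpha f_j\|_\infty\le C_\alpha B\,2^{j(|\alpha|-\nu)}. \tag{6}
$$

### 2.2. Geometry of the design

For a finite set $I$ of rounds, let $\gamma(I)$ be the logarithm of the determinant of the identity plus the Gram matrix $(K(X_i,X_j))_{i,j\in I}$. For $Q\subset\mathbb T^d$, denote
$$
\gamma_t(Q):=\gamma(\{i\le t:X_i\in Q\}).
$$
Let $\kappa:=1/(100\sqrt d)$, and let $\theta\in(0,1]$ be the constant of Theorem 7 below. Define
$$
\hat r_t(x):=\max_y\big[(\sigma_t(y)/\theta)^{1/\nu}-\kappa|x-y|\big],\qquad 
\hat\gamma_t:=\sup_x\gamma_t\big(U(x,2\hat r_t(x))\big).
$$
The function $\hat r_t$ is the smallest $\kappa$-Lipschitz majorant of $(\sigma_t/\theta)^{1/\nu}$. It can be viewed as the resolution of the design near $x$. The *local information gain* $\hat\gamma_t$ depends only on the design, and $\hat\gamma_t\le\gamma_t$.

### 2.3. Confidence bands and regret bounds

The first theorem makes no assumption on how the points are chosen.

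**Theorem 1.** *Let $\nu>0$, $d\ge1$, $f\in\mathcal H$ and $\delta\in(0,1)$. With probability at least $1-\delta$, for all $t\ge1$ and all $x$,*
$$
|\mu_t(x)-f(x)|\le C\Big(\|f\|_{\mathcal H}+R\sqrt{\hat\gamma_t+\log(et/\delta)}\Big)\sigma_t(x).
$$

The second theorem is the main result. Put $p:=1/2$ if $\nu<2$ and $p:=1$ if $\nu\ge2$.

**Theorem 2.** *Suppose that $\nu\le2$ or $d=1$. There is a constant $\tau_0\geq 1$, depending only on $\nu$ and $d$, with the following property. Let $B>0$, $\|f\|_{\mathcal C^\nu}\le B$, $\delta\in(0,1)$ and $\tau\ge\tau_0$. Run the algorithm (3) with*
$$
\beta_t:=\tau(B+R)\log^p(et/\delta).
$$
*Then, with probability at least $1-\delta$,*
$$
|\mu_t(x)-f(x)|\le\tfrac12\beta_{t+1}\sigma_t(x)\qquad\text{for all }t\ge0\text{ and all }x, \tag{7}
$$
*and, for all $T\ge1$,*
$$
\mathrm{Reg}(T)\le C\beta_T\,T^{(\nu+d)/(2\nu+d)}\log^{\nu/(2\nu+d)}(eT). \tag{8}
$$

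The bound (8) matches (5) up to logarithms. For $\nu<2$, which includes the common choices $\nu=1/2$ and $\nu=3/2$, the exploration parameter has the same order $\sqrt{\log t}$ as in the Bayesian analysis. The horizon need not be known.

To treat the cube, let $\Psi(x):=\big((1-\cos2\pi x_k)/2\big)_{k\le d}$. This is a smooth map of $\mathbb T^d$ onto $[0,1]^d$.

**Corollary 3.** *Suppose that $\nu\le2$ or $d=1$. Let $F$ belong to the RKHS of a Euclidean Matérn kernel of smoothness $\nu$ on $[0,1]^d$, with norm at most $B$. Run the algorithm of Theorem 2 on the torus, querying $F$ at $\Psi(X_t)$. Then, with probability at least $1-\delta$, the regret for $F$ satisfies (8) for all $T$. Here $\tau_0$ may also depend on the length scale and amplitude of the Euclidean kernel.*

**Remarks.** 1. The proof also gives a bound that adapts to $f$. On the event (7), the number of rounds $t\le T$ with $g<\Delta(X_t)\le2g$ is at most $C(\beta_T/g)^2\log(eT)$ times the number of balls of radius $(g/\beta_T)^{1/\nu}$ needed to cover $\{\Delta\le2g\}$. This follows from Lemma 5 and (20) below.

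2. The assumption that $\nu\le2$ or $d=1$ is used only in Lemma 8. If $\nu>2$ and $d\ge2$, one can still run the algorithm with the kernel of smoothness $2$. This gives the exponent $(2+d)/(4+d)$, which is smaller than $(\nu+2d)/(2\nu+2d)$ for $\nu<4$ but is not the minimax exponent.

## 3. Preliminary bounds

In this section $\nu>0$, $d\ge1$ and the design are arbitrary.

### 3.1. Local information gain

By the Schur complement formula, $\gamma(I)=\sum_{i\in I}\log(1+v_i)$, where $v_i$ is the posterior variance at $X_i$ given only the earlier rounds of $I$. Additional observations reduce variances. Hence $\gamma$ is monotone and subadditive in $I$, and, by (2),
$$
\sum_{i\in I}\sigma_{i-1}^2(X_i)\le C\gamma(I). \tag{9}
$$
We begin with the linear majorant.

**Lemma 4.** *If the points $X_i$, $i\in I$, lie in a ball of radius $\ell$, then*
$$
\gamma(I)\le C\log(1+|I|)+C\ell^{2\nu}|I|.
$$

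*Proof.* Since $\gamma(I)\le C|I|$, we may assume that $\ell\le1$. For $g\in\mathcal H$, let $g^\flat$ be the part of its Fourier series with $|m|\le1/\ell$, and put $k:=\lfloor\nu\rfloor+1$. By the Cauchy–Schwarz inequality,
$$
\|g-g^\flat\|_\infty\le C\ell^\nu\|g\|_{\mathcal H},\qquad \max_{|\alpha|=k}\|\partial^\alpha g^\flat\|_\infty\le C\ell^{\nu-k}\|g\|_{\mathcal H}.
$$
Let $\mathcal H_0$ consist of those $g$ for which all derivatives of $g^\flat$ of order less than $k$ vanish at the center of the ball. This closed subspace has codimension at most $C$. By Taylor's formula, $|g|\le C\ell^\nu\|g\|_{\mathcal H}$ on the ball for all $g\in\mathcal H_0$.

The decomposition $\mathcal H=\mathcal H_0^\perp\oplus\mathcal H_0$ splits the Gram matrix into nonnegative definite parts $G'+G''$. Here $G'$ has rank at most $C$ and trace at most $C|I|$, while $\operatorname{tr}G''\le C\ell^{2\nu}|I|$. By concavity of the log-determinant, $\gamma(I)$ is at most the log-determinant of the identity plus $G'$, plus $\operatorname{tr}G''$. The claim follows. $\square$

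**Lemma 5.** *Let $b>0$ and $I\subset\{1,\dots,t\}$. Suppose that the points $X_i$, $i\in I$, lie in a ball of radius $\ell$ and satisfy $\sigma_{i-1}(X_i)\ge b\ell^\nu$. Then*
$$
\ell^{2\nu}|I|+\gamma(I)\le C_b\log(et),
$$
*where $C_b$ depends only on $b,\nu,d$.*

*Proof.* For $\vartheta\in(0,1)$, split $I$ into at most $C\vartheta^{-d}$ sets $I'$ whose points lie in balls of radius $\vartheta\ell$. By (9) and Lemma 4,
$$
b^2\ell^{2\nu}|I'|\le C\log(et)+C\vartheta^{2\nu}\ell^{2\nu}|I'|.
$$
Choose $\vartheta$ so that $C\vartheta^{2\nu}\le b^2/2$, and sum over the sets $I'$. This bounds $\ell^{2\nu}|I|$. Lemma 4 then bounds $\gamma(I)$. $\square$

Covering the torus by balls of radius $v^{1/\nu}$ and using (2), we deduce that, for all $v>0$,
$$
\operatorname{card}\{i\le t:\sigma_{i-1}(X_i)\ge v\}\le Cv^{-2-d/\nu}\log(et). \tag{10}
$$

Next we bound the noise. We use the self-normalized inequality of Abbasi-Yadkori (2012); see also Whitehouse, Wu and Ramdas (2023). Let $\{z_i\}$ be a predictable sequence in a separable Hilbert space, and let $V_t:=\sum_{i\le t}z_i\otimes z_i$. Then, with probability at least $1-\delta'$, for all $t$,
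$$
\Big\|(I+V_t)^{-1/2}\sum_{i\le t}\xi_iz_i\Big\|^2\le R^2\big(\log\det(I+V_t)+2\log(1/\delta')\big).
$$

**Lemma 6.** *There is an event $\mathcal E$ of probability at least $1-\delta$ on which the following holds. For all $t$, all balls $U(x,r)$ and all $u\in\mathcal H$ vanishing outside $U(x,r)$,*
$$
\Big|\sum_{i\le t}\xi_iu(X_i)\Big|\le CR\Big(\gamma_t(U(x,2r))+\log\frac{e}{\delta(r\wedge1)}\Big)^{1/2}\|u\|_t.
$$

*Proof.* For a half-open dyadic cube $Q$ of side $2^{-j}$, $j\ge0$, apply the above inequality with $z_i:=K(\cdot,X_i)\mathbf 1\{X_i\in Q\}$ and $\delta_Q:=\delta\,2^{-j(d+1)-1}$. The numbers $\delta_Q$ sum to $\delta$. Thus, with probability at least $1-\delta$, for all $Q$, $t$ and $u\in\mathcal H$,
$$
\Big|\sum_{i\le t:\,X_i\in Q}\xi_iu(X_i)\Big|\le R\sqrt{\gamma_t(Q)+2\log(1/\delta_Q)}\;\Big(\|u\|_{\mathcal H}^2+\sum_{i\le t:\,X_i\in Q}u(X_i)^2\Big)^{1/2}.
$$
Take the smallest $j\ge0$ with $\sqrt d\,2^{-j}\le r$. At most $C$ cubes of side $2^{-j}$ meet $U(x,r)$, and all of them lie in $U(x,2r)$. It remains to sum over these cubes. $\square$

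### 3.2. Comparison of local and pointwise bounds

We first collect some facts from Fourier analysis. For $0<\ell\le1$, a *bump at scale $\ell$* is a smooth function $\chi$ that vanishes outside a ball of radius $5\ell$ and satisfies $\|\partial^\alpha\chi\|_\infty\le C_\alpha\ell^{-|\alpha|}$ for all $\alpha$. Integration by parts gives $|\hat\chi_m|\le C_n\ell^d(1+\ell|m|)^{-n}$ for every $n$. Therefore,
$$
\|\chi\|_{\mathcal H}\le C\ell^{-\nu},\qquad \sum_m|\hat\chi_m|\big(1+(\ell|m|)^s\big)\le C. \tag{11}
$$
For every $\varepsilon>0$ we have
$$
|\langle m+k\rangle^s-\langle m\rangle^s|\le\varepsilon\langle m\rangle^s+C_\varepsilon|k|^s,
$$
as one sees by treating separately the case in which $|k|/\langle m\rangle$ is small. Young's inequality and (11) then yield
$$
\|D^s(\chi g)-\chi D^sg\|_2\le C\varepsilon\|g\|_{\mathcal H}+C_\varepsilon\ell^{-s}\|g\|_2. \tag{12}
$$
In particular,
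$$
\|\chi g\|_{\mathcal H}\le C\big(\|g\|_{\mathcal H}+\ell^{-s}\|g\|_2\big). \tag{13}
$$

By integration by parts and Poisson summation, the multiplier $\langle m\rangle^{2s}\omega_j(m)$ acts by convolution with a function bounded by $C_n2^{j(2s+d)}(1+2^j|z|)^{-n}$, for any $n>d$. For large $n$, the sum of these bounds over $j$ is at most $C|z|^{-d-2s}$. Hence, if $u\in\mathcal H$ vanishes outside $U(x,r)$ and $g\in\mathcal H$ vanishes on $U(x,2r)$, then
$$
|\langle g,u\rangle_{\mathcal H}|\le C\|u\|_1\int_{|y-x|>2r}\frac{|g(y)|}{|y-x|^{d+2s}}\,dy. \tag{14}
$$
Finally, if $\ell\le1$ and $\|\partial^\alpha g\|_\infty\le C_\alpha\ell^{-|\alpha|}$ for all $\alpha$, then $\|g_j\|_\infty\le C_n\min(1,(2^j\ell)^{-n})$. The same kernel bounds then give
$$
\|D^{2s}g\|_\infty\le C\ell^{-2s}. \tag{15}
$$

The following deterministic result is the basis of both main theorems.

**Theorem 7.** *There is a constant $\theta\in(0,1]$, depending only on $\nu$ and $d$, with the following property. Let $r:\mathbb T^d\to(0,\infty)$ be $\kappa$-Lipschitz, and suppose that $\sigma_t\le\theta r^\nu$ everywhere. Let $\eta\in\mathcal H$ satisfy*
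$$
|\langle\eta,u\rangle_t|\le L\|u\|_t \tag{16}
$$
*for every $x$ and every $u\in\mathcal H$ that vanishes outside $U(x,r(x))$. Then $|\eta|\le CL\sigma_t$ everywhere.*

*Proof.* The oscillation of $r$ on the torus is at most $1/200$. So, if $\max r>1/10$, then $r\ge1/20$ everywhere. In this case, take a fixed smooth partition of unity $\{\chi_k\}$ subordinate to finitely many balls of radius $1/20$. By (13) and (16),
$$
\|\eta\|_t^2=\sum_k\langle\eta,\chi_k\eta\rangle_t\le CL\|\eta\|_t,
$$
and the claim follows from (1).

Now assume that $\max r\le1/10$. Fix a smooth $\phi:\mathbb R^d\to[0,1]$ that equals $1$ on the ball of radius $1/2$ and vanishes outside the unit ball. Put
$$
\phi_x(y):=\phi\big((y-x)/r(x)\big),\qquad E:=\sup_x\|\phi_x\eta\|_t .
$$
The number $E$ is finite by (13), since $\min r>0$. Applying (1) to $\phi_y\eta$, we get
$$
|\eta(y)|\le E\sigma_t(y)\le\theta E\,r(y)^\nu. \tag{17}
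$$
It is therefore enough to prove that $E\le CL$.

Fix $x$ and write $r=r(x)$. On $U(x,6r)$ we have $r/2\le r(y)\le2r$. Since $s=\nu+d/2$, it follows from (17) that
$$
r^{-s}\big\|\eta\,\mathbf 1_{U(x,6r)}\big\|_2\le C\theta E. \tag{18}
$$
Let $\psi(y):=\phi((y-x)/(4r))$, and define
$$
v:=\psi\eta,\qquad g:=\phi_x\eta=\phi_xv,\qquad u:=\phi_xg .
$$
We can write $\psi$ as a sum of at most $C$ bumps $\chi_k$ at scale $r$, where $\chi_k$ vanishes outside $U(y_k,r/4)$ and $y_k\in U(x,4r)$. Then $\chi_k\eta=\chi_k\phi_{y_k}\eta$. By (13) and (18),
$$
\|v\|_{\mathcal H}\le CE,\qquad\|g\|_t\le E,\qquad\|u\|_t\le CE.
$$

We compare $\langle\eta,u\rangle_t$ with $\|g\|_t^2$. Their empirical parts are equal, because $\eta u=g^2$. For the remaining part, write $\eta=v+(1-\psi)\eta$ and $\Gamma:=D^s\phi_x-\phi_xD^s$. Then
$$
\langle v,u\rangle_{\mathcal H}-\|g\|_{\mathcal H}^2=\langle D^sv,\Gamma g\rangle_{L_2}-\langle\Gamma v,D^sg\rangle_{L_2}.
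$$
By (12) and (18), the right-hand side is at most $(C\varepsilon+C_\varepsilon\theta)E^2$ in absolute value.

The function $(1-\psi)\eta$ vanishes on $U(x,2r)$. Outside this ball $r(y)\le|y-x|$, so (17) gives $|\eta(y)|\le\theta E|y-x|^\nu$ there. It also gives $\|u\|_1\le C\theta Er^{d+\nu}$. By (14),
$$
|\langle(1-\psi)\eta,u\rangle_{\mathcal H}|\le C\theta^2E^2r^{d+\nu}r^{\nu-2s}=C\theta^2E^2 .
$$
Combining these estimates with (16), we obtain
$$
\|\phi_x\eta\|_t^2\le CLE+(C\varepsilon+C_\varepsilon\theta)E^2 .
$$
Choose first $\varepsilon$ and then $\theta$ so that the last coefficient is at most $1/2$. Taking the supremum over $x$ gives $E\le CL$. $\square$

*Proof of Theorem 1.* By (1),
$$
\langle\mu_t-f,u\rangle_t=\sum_{i\le t}\xi_iu(X_i)-\langle f,u\rangle_{\mathcal H}.
$$
By (2), $\hat r_t\ge(1+t)^{-1/(2\nu)}$. Hence, on the event of Lemma 6, condition (16) holds for $\eta=\mu_t-f$ and $r=\hat r_t$, with $L=\|f\|_{\mathcal H}+CR\sqrt{\hat\gamma_t+\log(et/\delta)}$. Theorem 7 completes the proof. $\square$

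## 4. Proofs of the regret inequalities

*Proof of Theorem 2.* We work on the event $\mathcal E$ of Lemma 6 and prove (7) by induction on $t$. None of the constants $C,c$ below depends on $\tau$, which is chosen last. For $t=0$, the bound holds for large $\tau$, because $\mu_0=0$, $\sigma_0\ge1$ and $\|f\|_\infty\le CB$. Let $t\ge1$, and suppose that (7) holds at times $0,\dots,t-1$.

We first describe the design. By (3) and the induction hypothesis, for all $i\le t$ and all $x$,
$$
f(x)+\tfrac12\beta_i\sigma_{i-1}(x)\le\mu_{i-1}(X_i)+\beta_i\sigma_{i-1}(X_i)\le f(X_i)+\tfrac32\beta_i\sigma_{i-1}(X_i). \tag{19}
$$
Taking for $x$ a maximizer of $f$, we get
$$
\Delta(X_i)\le\tfrac32\beta_i\sigma_{i-1}(X_i). \tag{20}
$$
Let $a:=\min_{i\le t}\sigma_{i-1}(X_i)$, and let the minimum be attained in round $i_*$. Then (19), with $i=i_*$, gives
$$
\sigma_t(x)\le\sigma_{i_*-1}(x)\le2\Delta(x)/\beta_{i_*}+3a .
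$$
By (2), $a\ge i_*^{-1/2}\ge t^{-1/2}$. Applying (10) with $v=a$, we find that $t\le Ci_*^{1+d/(2\nu)}\log(et)$. Hence $\log(et)\le C\log(ei_*)$, and so $\beta_t\le C\beta_{i_*}$.

Define
$$
W:=\Delta/\beta_t+a,\qquad w:=W^{1/\nu}.
$$
Then $t^{-1/2}\le W\le C$, and we have shown that
$$
\sigma_t\le C_1W\ \text{ everywhere},\qquad \sigma_{i-1}(X_i)\ge\tfrac25W(X_i)\ \text{ for all }i\le t, \tag{21}
$$
where $C_1\ge1$ depends only on $\nu$ and $d$. The first bound says that no region has been neglected. The second says that no region has been oversampled. Put $M:=(C_1/\theta)^{1/\nu}$ and
$$
r(x):=\max_y\big[Mw(y)-\kappa|x-y|\big].
$$
This function is $\kappa$-Lipschitz. It satisfies $w\le r\le C$ and $\sigma_t\le\theta r^\nu$.

The next lemma shows that $w$ is rarely much smaller than $r$. Its first case is a version of Glaeser's (1963) inequality for nonnegative functions.

**Lemma 8.** *Let $\tau$ be large enough. For a fixed $x$, put $r=r(x)$ and*
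$$
S(\ell):=\{z\in U(x,5r):w(z)\le\ell\}.
$$
*For every $\ell>0$, the set $S(\ell)$ can be covered by $C$ balls of radius $\ell$. The number of integers $j$ such that $2^{-j}\le r$ and $S(2^{-j})\ne\emptyset$ is at most $N$, where $N:=C$ if $\nu\le2$ and $N:=C\log(et)$ otherwise.*

*Proof.* Let $J\ge0$ be the smallest integer with $2^{-J\nu}\le t^{-1/2}$, so that $J+1\le C\log(et)$. Define
$$
\tilde W:=\Big(\max f-\sum_{j\le J}f_j\Big)\Big/\beta_t+a .
$$
Then $|\tilde W-W|\le C\tau^{-1}t^{-1/2}$. For large $\tau$, this gives $W/2\le\tilde W\le3W/2$.

Let $y$ attain the maximum in the definition of $r(x)$, and put $\rho:=5r+|x-y|$. Since $Mw(y)=r+\kappa|x-y|\ge\kappa\rho$, we have
$$
W(y)\ge c\rho^\nu. \tag{22}
$$

Suppose first that $\nu\le2$. By (6), the second difference of $f_j$ with step $e\in\mathbb R^d$ is bounded by $CB2^{-j\nu}\min(1,4^j|e|^2)$. The sum of these bounds over $j\le J$ is at most $CB|e|^\nu$ if $\nu<2$, and at most $CB(J+1)|e|^2$ if $\nu=2$. By the choice of $p$, in both cases
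$$
\tilde W(z+e)+\tilde W(z-e)-2\tilde W(z)\le C\tau^{-1}|e|^\nu .
$$
Since $\tilde W(z-e)>0$, it follows that $W(y)\le6W(z)+C\tau^{-1}|y-z|^\nu$ for all $z$. If $z\in U(x,5r)$, then $|y-z|\le\rho$. For large $\tau$, (22) therefore implies $w(z)\ge c\rho\ge cr$. Thus $S(\ell)$ is empty for $\ell<cr$, and both claims follow.

Suppose now that $d=1$ and $\nu>2$. Let $k:=\lceil\nu\rceil$ and $\alpha:=\nu-k+1\in(0,1]$. We regard all functions as periodic functions on $\mathbb R$, and we represent $y$ and the points of $S(\ell)$ in $[x-\rho,x+\rho]$. By (6), the derivative $\tilde W^{(k-1)}$ is $\alpha$-Hölder with constant at most $CB(J+1)/\beta_t\le C/\tau$.

Assume that $S(\ell)$ contains points $z_1,\dots,z_k$ at mutual distances at least $\ell$. Let $P$ be the polynomial of degree at most $k-1$ that interpolates $\tilde W$ at these points. Lagrange's formula gives
$$
|P(y)|\le C\ell^\nu(\rho/\ell)^{k-1}=C(\ell/\rho)^\alpha\rho^\nu .
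$$
If $y$ is not a node, then, in terms of divided differences,
$$
\tilde W(y)-P(y)=\big(\tilde W[z_1,\dots,z_{k-1},y]-\tilde W[z_1,\dots,z_k]\big)\prod_{i<k}(y-z_i).
$$
Each of the two divided differences is a value of $\tilde W^{(k-1)}/(k-1)!$ on the interval. Hence $|\tilde W(y)-P(y)|\le C\tau^{-1}\rho^\nu$, and this is also true if $y$ is a node. For large $\tau$, (22) now forces $\ell\ge c\rho$.

Consequently, for $\ell<c\rho$ the set $S(\ell)$ is covered by $k-1$ intervals of radius $\ell$. For $\ell\ge c\rho$, the whole of $U(x,5r)$ is covered by $C$ such intervals. The bound on the number of scales holds because $w\ge t^{-1/(2\nu)}$ and $r\le C$. $\square$

We may take $N\ge1$. Consider the rounds $i\le t$ with $X_i\in U(x,2r)$, where $r=r(x)$. Those with $w(X_i)>r/2$ form one group. Each of the others satisfies $2^{-j-1}<w(X_i)\le2^{-j}$ for some integer $j$ with $2^{-j}\le r$. By Lemma 8, these rounds split into at most $CN$ groups, each with a common $j$ and with its points in a ball of radius $2^{-j}$. By (21), Lemma 5 applies to every group. Since $\gamma$ is subadditive,
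$$
\gamma_t\big(U(x,2r(x))\big)\le CN\log(et)\qquad\text{for all }x. \tag{23}
$$

The function $f$ need not belong to $\mathcal H$. We replace it by an approximation whose resolution follows that of the design. The next lemma is proved in Section 5.

**Lemma 9.** *There is a function $q\in\mathcal H$ such that*

(a) *$|f-q|\le CBW$ and $|f-q|\le CB\sqrt{\log(et)}\,\sigma_t$ everywhere;*

(b) *$|\langle q,u\rangle_{\mathcal H}|\le CBN\|u\|_t$ for every $x$ and every $u\in\mathcal H$ that vanishes outside $U(x,r(x))$.*

Let $\eta:=\mu_t-q$, and let $u\in\mathcal H$ vanish outside $U(x,r(x))$. By (1),
$$
\langle\eta,u\rangle_t=\sum_{i\le t}\xi_iu(X_i)+\sum_{i\le t}(f-q)(X_i)u(X_i)-\langle q,u\rangle_{\mathcal H}.
$$
By Lemma 6, (23) and the bound $r\ge t^{-1/(2\nu)}$, the first term is at most $CR\sqrt{N\log(et/\delta)}\,\|u\|_t$ in absolute value. For the second term, Lemma 9(a), (21), (9) and (23) give
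$$
\sum_{i\le t:\,X_i\in U(x,r(x))}(f-q)^2(X_i)\le CB^2\sum_{i\le t:\,X_i\in U(x,r(x))}\sigma_{i-1}^2(X_i)\le CB^2N\log(et),
$$
and we apply the Cauchy–Schwarz inequality. The third term is bounded by Lemma 9(b). Since $N\le C\log(et)$, condition (16) holds with
$$
L=C(B+R)\sqrt{N\log(et/\delta)}.
$$
Theorem 7 and Lemma 9(a) now yield
$$
|\mu_t-f|\le C(B+R)\sqrt{N\log(et/\delta)}\,\sigma_t\le C(B+R)\log^p(et/\delta)\,\sigma_t .
$$
If $\tau\ge2C$, this is (7) at time $t$, and the induction is complete.

It follows that (20) holds in every round. By (10),
$$
\mathrm{Reg}(T)\le\tfrac32\beta_T\sum_{t\le T}\sigma_{t-1}(X_t)\le\tfrac32\beta_T\int_0^\infty\min\big(T,\,Cv^{-2-d/\nu}\log(eT)\big)\,dv .
$$
Splitting the integral at $v=(\log(eT)/T)^{\nu/(2\nu+d)}$ gives (8). $\square$

*Proof of Corollary 3.* The function $F$ extends to an element of the Sobolev space $W^{s,2}(\mathbb R^d)$ whose norm is at most a constant times $B$ [Wendland (2005), Chapter 10]. Its Littlewood–Paley blocks $F_j$ on $\mathbb R^d$ therefore satisfy (6), with constants that may depend on the Euclidean kernel. By the chain rule, so do the periodic functions $F_j\circ\Psi$.

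Fix an integer $n>\nu$. The $k$th block of $F_j\circ\Psi$ is bounded by $CB2^{-j\nu}\min(1,2^{(j-k)n})$. Summing over $j$ gives $\|F\circ\Psi\|_{\mathcal C^\nu}\le CB$. Since $\Psi$ maps onto the cube, the regret for $F$ equals the regret for $f=F\circ\Psi$. Theorem 2 applies, with the constant absorbed into $\tau_0$. $\square$

## 5. Bounding the approximation error

It remains to prove Lemma 9. We keep the notation of Section 4.

For each $j\ge0$, choose a nonnegative smooth partition of unity $\{\chi_{j,z}\}$ on the torus. The index $z$ runs over a regular grid with spacing comparable to $2^{-j}$, and $\chi_{j,z}$ is a bump at scale $2^{-j}$ that vanishes outside $U(z,2^{-j})$. Call the pair $(j,z)$ *active* if $U(z,2^{1-j})$ contains a point at which $w\le2^{-j}$. Define
$$
q:=\sum_{(j,z)\ \mathrm{active}}\chi_{j,z}f_j .
$$
Since $\min w>0$, the sum is finite and $q$ is smooth.

To prove (a), let
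$$
h(y):=\min_{y'}\big[w(y')+|y-y'|\big],
$$
so that $0<h\le w\le C$. If $h(y)\le2^{-j}$, there is a point within distance $2^{-j}$ of $y$ at which $w\le2^{-j}$. In that case, every pair $(j,z)$ with $\chi_{j,z}(y)\ne0$ is active. Therefore,
$$
|f(y)-q(y)|\le\sum_{j:\,2^{-j}<h(y)}\|f_j\|_\infty\le CBh(y)^\nu\le CBW(y). \tag{24}
$$
This is the first bound in (a).

Now put $\ell:=\min(h(y)/2,1/4)$, and note that $\ell\ge ch(y)$. On $U(y,\ell)$ we have $w\ge h(y)-\ell\ge\ell$. By (21) and Lemma 5, at most $C\ell^{-2\nu}\log(et)$ rounds $i\le t$ have $X_i\in U(y,\ell)$. The bump $g:=\phi((\cdot-y)/\ell)$ satisfies $g(y)=1$ and, by (11), $\|g\|_t^2\le C\ell^{-2\nu}\log(et)$. It follows from (1) that
$$
h(y)^\nu\le C\sqrt{\log(et)}\,\sigma_t(y).
$$
Together with (24), this gives the second bound in (a).

To prove (b), write $r=r(x)$, and let $u\in\mathcal H$ vanish outside $U(x,r)$. On this ball, $|u|\le\sigma_t\|u\|_t\le Cr^\nu\|u\|_t$. Hence $\|u\|_1\le Cr^{d+\nu}\|u\|_t$, or equivalently
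$$
r^{\nu-2s}\|u\|_1\le C\|u\|_t. \tag{25}
$$
We split $q=q_1+q_2+q_3$ according to the active pairs $(j,z)$.

Let $q_1$ collect the pairs with $2^{-j}>r$. By (6) and the bounded overlap of the partition, the terms with a given $j$ add up to a function whose derivatives of order $|\alpha|$ are bounded by $C_\alpha B2^{j(|\alpha|-\nu)}$. By (15),
$$
\|D^{2s}q_1\|_\infty\le CB\sum_{j:\,2^{-j}>r}2^{j(2s-\nu)}\le CBr^{\nu-2s}.
$$
Thus (25) gives $|\langle q_1,u\rangle_{\mathcal H}|\le CB\|u\|_t$.

Let $q_2$ collect the pairs with $2^{-j}\le r$ and $|z-x|>3r$. This function vanishes on $U(x,2r)$, and $\|q_2\|_\infty\le CBr^\nu$. By (14) and (25),
$$
|\langle q_2,u\rangle_{\mathcal H}|\le CBr^{\nu-2s}\|u\|_1\le CB\|u\|_t.
$$

The function $q_3$ collects the pairs with $2^{-j}\le r$ and $|z-x|\le3r$. For such an active pair, $z$ lies within distance $2^{1-j}$ of the set $S(2^{-j})$. By Lemma 8, there are at most $CN$ of these pairs. By (6), each term $\chi_{j,z}f_j$ is $B2^{-j\nu}$ times a bump at scale $2^{-j}$, so (11) gives $\|\chi_{j,z}f_j\|_{\mathcal H}\le CB$. Hence $|\langle q_3,u\rangle_{\mathcal H}|\le CBN\|u\|_t$.

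Adding the three bounds proves (b). $\square$
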